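\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pam}{\ensuremath{{\sf PA}^-}}
\newcommand{\pamj}{\ensuremath{{\sf PA}^-_{\sf jer}}}
\newcommand{\palin}{\ensuremath{{\sf PA}^-_{\sf lin}}}
\newcommand{\pamon}{\ensuremath{{\sf PA}^-_{\sf mon}}}
\newcommand{\pasr}{\ensuremath{{\sf PA}^-_{\sf sr}}}
\newcommand{\add}{\ensuremath{{\sf Add}}}
\newcommand{\pa}[1]{\textup{{\sf pa}#1}}
\newcommand{\pas}[1]{\textup{{\sf pa}#1}\ensuremath{^\ast}}
\newcommand{\tcu}[1]{\textup{{\sf tcu}#1}}
\newcommand{\futc}[1]{\ensuremath{{\sf TCFU}_{#1}}}
\newcommand{\jer}{Je\v{r}\'abek}
\newcommand{\tupel}[1]{\langle #1\rangle}
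\newcommand{\Rem}{{\sf Rem}}
\newcommand{\X}{{\sf X}}
\newcommand{\snoc}{\mathbin{\triangleleft}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\sspl}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\title{Container Strings without the Ring Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much one must know about multiplication in order to code sequences of
all numbers. \jer\ proved that the theory \pamj\ of discretely ordered commutative
semirings with a least element is sequential. We show that commutativity of
multiplication, associativity of multiplication and one distributive law can all be
given up together. It suffices that multiplication is monotone, is additive in its
right argument, and has $1$ as a right unit. The resulting theory directly interprets
Visser's theory of container strings, including the Stack Principle. We also determine
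exactly which of \jer's multiplicative axioms can be deleted.

Secondly, we show that Markov coding proves the sequentiality of \pamj, even with
commutativity removed. This answers a question of Visser. The coding gives adjunctive
sets without any shortening. Its container strings, however, cannot be given a
quantifier-free domain.
\end{abstract}

\maketitle

\section{Introduction}
A theory is sequential if it can code sequences of arbitrary objects and extend any such
sequence by any object. Robinson's Arithmetic is not sequential \cite{viss:pair}. On the
other hand, \jer\ \cite{jera} proved, using G\"odel's $\beta$-function, that
the induction-free theory \pamj\ of discretely ordered commutative semirings with a least
element is sequential. To our knowledge, this is the weakest fragment of \pam\ that has
so far been shown to be sequential.

Visser \cite{viss:cont} studies a second method, \emph{Markov coding}, which goes back to
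Nielsen \cite{niel} and Markov \cite{mark}. Here a string of numbers is represented by a product of
$2\times2$ matrices. His main theorem is that, in this way, \pam\ directly interprets a
theory \futc1\ of \emph{container strings}, and hence is sequential. The theory \pam\ is
\pamj\ with subtraction added. He extends the sequentiality proof to a theory strictly
between the two, and asks whether Markov coding can reach \pamj\ itself
\cite[Section~8.6]{viss:cont}. Using a theorem of Kato \cite{kato}, he also shows that,
for his translation, the Stack Principle is equivalent to Euclidean Division.

In this paper we weaken the base theory well below \pamj\ and strengthen the target theory
to \futc2, which is \futc1\ plus the Stack Principle.

\subsection{Results}
We keep \jer's axioms for addition and order. Our theory \pamon\ says about
multiplication only that
\[ x\cdot1=x,\qquad x\cdot(y+z)=x\cdot y+x\cdot z,\qquad
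   x\cdot y\text{ is weakly increasing in $x$ and in $y$}. \]
We prove the following.
\begin{itemize}
\item \emph{Scope.} The theory \pamon\ is sequential and directly interprets \futc2\
(Theorems~\ref{seq} and~\ref{main}). In particular, \pamj\ stays sequential when we delete
associativity of multiplication, and \pam\ stays sequential when we delete both
associativity and commutativity of multiplication.
\item \emph{Pairing.} Monotonicity in $x$ is used only to obtain pairs. Over the remaining
axioms, sequentiality is equivalent to pairing (Theorem~\ref{pairseq}).
\item \emph{Sharpness.} Of the five axioms of \pamj\ that mention multiplication,
associativity is the only one that can be deleted outright (Theorem~\ref{sharp}).
\item \emph{Markov coding.} The answer to Visser's question is yes, and commutativity is not
needed. His matrices and his operations can be kept. A new definition of membership gives
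adjunctive sets without shortening (Theorem~\ref{markov}), and a smaller domain gives
\futc2\ (Theorem~\ref{markovstrings}).
\end{itemize}
Visser's interpretation in \pam\ is quantifier-free, and ours are not. For Markov coding
over \pamj\ this loss is unavoidable (Theorem~\ref{noqf}).

\subsection{Sources of the Methods}
Section~\ref{interpol} follows the plan of \cite{jera}: lengths are confined to an
inductive class, and a sequence is recoded with a larger parameter when it is extended.
The new ingredient is that the moduli are commuting endomorphisms of the additive group,
so that they never have to be multiplied as numbers. Section~\ref{strings} uses the familiar
shortening technique of Solovay, for which see \cite{nels,pudl}. Obtaining the Editors
Principle for matrices by shortening is an idea of Murwanashyaka \cite{murw}.
Section~\ref{markovsec} is inspired by the classical description of Hirzebruch--Jung
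continued fractions by means of the irreducible lattice points of a plane cone
\cite[Section~2.6]{fult}. We prove everything that we use.

\section{Basics}
In this section we fix our theories and collect some elementary facts.

\subsection{Theories}
The language has $0$, $1$, $+$, $\cdot$ and $\leq$. We write $x<y$ for
$x\leq y\wedge x\neq y$. We number the axioms as in \cite{viss:cont}. A star marks a mirror image.
\[
\begin{array}{ll@{\qquad}ll}
\pa1 & x+0=x & \pa8 & x\leq y\vee y\leq x\\
\pa2 & x+y=y+x & \pa9 & (x\leq y\wedge y\leq z)\to x\leq z\\
\pa3 & (x+y)+z=x+(y+z) & \pa{10} & x+1\not\leq x\\
\pa4 & x\cdot1=x & \pa{11} & y\leq x\to(y=x\vee y+1\leq x)\\
\pa5 & x\cdot y=y\cdot x & \pa{12} & y\leq x\to y+z\leq x+z\\
\pa6 & (x\cdot y)\cdot z=x\cdot(y\cdot z) & \pa{13} & y\leq x\to y\cdot z\leq x\cdot z\\
\pa7 & x\cdot(y+z)=x\cdot y+x\cdot z & \pas{13} & y\leq x\to z\cdot y\leq z\cdot x\\
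\pas7 & (y+z)\cdot x=y\cdot x+z\cdot x & \pa{15} & y\leq x\to\exists z\;x=y+z
\end{array}
\]
We use the following theories. Each of them extends the one before it.
\begin{itemize}
\item \add\ consists of \pa1--3 and \pa8--12. It does not mention multiplication.
\item \palin\ is \add\ plus \pa4, \pa7 and \pas{13}.
\item \pamon\ is \palin\ plus \pa{13}.
\item \pasr\ is \pamon\ plus \pa6 and \pas7. Its models are the discretely ordered
semirings with least element $0$, commutative or not.
\item \pamj\ consists of the unstarred axioms \pa1--13.
\item \pam\ is \pamj\ plus the Subtraction Principle \pa{15}.
\end{itemize}
When a statement is headed by the name of a theory, we argue in an arbitrary model $M$ of
that theory. The elements of $M$ are called \emph{numbers}. All our definitions are first-order and
independent of $M$, so the results are provable in the theory.

\subsection{Sequentiality and Container Strings}
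Adjunctive Set Theory {\sf AS} has the two axioms
\[ \exists x\,\forall y\;y\notin x,\qquad
   \forall x\,\forall y\,\exists z\,\forall u\,(u\in z\leftrightarrow(u\in x\vee u=y)). \]
As in \cite{viss:cont}, a theory is \emph{sequential} if it proves these axioms for some
parameter-free definition of $\in$, with quantifiers unrelativised and identity unchanged.
A theory \emph{has pairing} if there is a formula $\pi(x,y,z)$ such that, provably, for all
$x,y$ there is a $z$ with $\pi(x,y,z)$, and each $z$ is related in this way to at most one
pair $x,y$.

The theory \futc2\ of \cite{viss:cont} has a sort of objects $x,y,\dots$ and a sort of
container strings $\alpha,\beta,\dots$. It has an empty string $\oslash$, a concatenation
$\star$, a function $[\cdot]$ from objects to strings, and a Frege function $\digamma$ from
strings to objects. The axioms are these.
\begin{enumerate}[{\sf tcu}1.]
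\item $\oslash\star\alpha=\alpha=\alpha\star\oslash$.
\item If $\alpha\star\beta=\oslash$, then $\alpha=\beta=\oslash$.
\item $(\alpha\star\beta)\star\gamma=\alpha\star(\beta\star\gamma)$.
\item (Editors Principle) If $\alpha\star\beta=\gamma\star\delta$, then there is an $\eta$
such that either $\alpha\star\eta=\gamma$ and $\beta=\eta\star\delta$, or
$\alpha=\gamma\star\eta$ and $\eta\star\beta=\delta$.
\item $[x]\neq\oslash$, and if $\alpha\star\beta=[x]$, then $\alpha=\oslash$ or $\beta=\oslash$.
\item If $[x]=[y]$, then $x=y$.
\item (Stack Principle) Every $\alpha$ is $\oslash$ or of the form $\beta\star[x]$.
\item If $\digamma(\alpha)=\digamma(\beta)$, then $\alpha=\beta$.
\end{enumerate}
The theory \futc1\ omits \tcu7. An interpretation is \emph{direct} ($\mathfrak o$-direct in
\cite{viss:cont}) if its objects are all the numbers, with their own identity.

\subsection{Differences and Pairs}
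The lemmas of this subsection are adapted from \cite{jera}. We include the proofs, since we
have fewer axioms.

\begin{lem}[\add]\label{basic}
The relation $\leq$ is a linear order, and $x<y$ iff $x+1\leq y$. Moreover, $x\leq y$ iff
$x+z\leq y+z$. In particular, addition is cancellative, and $x<y+1$ iff $x\leq y$.
\end{lem}

\begin{proof}
If $x\leq y\leq x$ and $x\neq y$, then $x+1\leq y\leq x$, against \pa{10}. So the order is
linear. By \pa{10} we have $x<x+1$, and with \pa{11} this gives the first equivalence. If
$y<x$, then $y+z+1\leq x+z$ by \pa{12}, so $y+z<x+z$. The rest follows by linearity.
\end{proof}

\begin{lem}[\palin]
We have $x\cdot0=0$ and $0\leq x$.
\end{lem}

\begin{proof}
Cancel in $x\cdot0=x\cdot0+x\cdot0$. Since $0\leq1$, we get $0=x\cdot0\leq x\cdot1=x$.
\end{proof}

By Lemma~\ref{basic}, $M$ embeds in the linearly ordered abelian group $G$ of its formal
differences $x-y$, and $1$ is the least positive element of $G$. A quantifier over $G$
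abbreviates two quantifiers over $M$. Note that a positive element of $G$ need not be in $M$.

Here \emph{monotone} means weakly increasing. An additive monotone map $F:M\to M$
extends to a monotone endomorphism of $G$ by $F(x-y):=F(x)-F(y)$. Identities between
sums and compositions of such maps carry over from $M$ to $G$. In \palin\ this applies to
$\lambda_v(x):=v\cdot x$, for every number $v$. Since $\lambda_v(1)=v$, we have
\begin{equation}\label{grow}
\lambda_v(g)\geq v\quad\text{for all $g\in G$ with $g>0$.}
\end{equation}

\begin{lem}[\pamon]\label{pair}
The function $\tupel{x,y}:=(x+y)\cdot(x+y)+x$ is injective.
\end{lem}

\begin{proof}
Let $s:=x+y$ and $t:=x'+y'$. If $s<t$, then
\[ \tupel{x,y}\leq s\cdot s+s<t\cdot s+t=t\cdot(s+1)\leq t\cdot t\leq\tupel{x',y'}. \]
So $\tupel{x,y}=\tupel{x',y'}$ implies $s=t$. Cancellation then gives $x=x'$ and $y=y'$.
\end{proof}

\section{Coding by Interpolation}\label{interpol}
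In this section we construct sequences of all numbers in \palin.

\subsection{Heuristics}
The $\beta$-function reads the entries of a sequence as the residues of one number with respect to a
series of moduli. Its usual verification forms the product of these moduli. Without associativity,
there is no reason for a multiple of this product to be a multiple of each factor.

We use the endomorphisms $\lambda_v+j$ of $G$ as moduli, for small $j$. These are
polynomials in the single endomorphism $\lambda_v$. So they commute, and their composition is
associative, however multiplication behaves. The Chinese Remainder Theorem now becomes
Newton interpolation with coefficients in $G$. A common factor $N$ clears the denominators.
The theory cannot speak of a composition of non-standardly many moduli, but it turns out
that we only need to know that certain values of such a composition exist.

\subsection{Scalars}
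Let $\rho_i(x):=x\cdot i$. We call a number $i$ a \emph{pre-scalar} if $\rho_i$ is
additive and monotone on $M$ and commutes with every $\lambda_v$. A pre-scalar $i$ is a
\emph{scalar} if $\rho_i$ commutes with $\rho_h$ for every pre-scalar $h$. For scalars $i$, we
extend $\rho_i$ to $G$.

\begin{lem}[\palin]\label{scalar}
The scalars include $0$ and $1$ and are closed under $+$ and~$\cdot$\,. For scalars $i,j$ we
have $\rho_{i+j}=\rho_i+\rho_j$ and $\rho_{i\cdot j}=\rho_j\rho_i$. If $i\neq0$, then
$\rho_i$ is injective. If $i,j\neq0$, then $i\cdot j\neq0$.
\end{lem}

\begin{proof}
The map $\rho_0$ is zero and $\rho_1$ is the identity. By \pa7, $\rho_{i+j}=\rho_i+\rho_j$.
Since $\rho_j$ commutes with $\lambda_x$, we have
\[ \rho_{i\cdot j}(x)=\lambda_x(\rho_j(i))=\rho_j(\lambda_x(i))=\rho_j(\rho_i(x)). \]
Sums and compositions of additive monotone maps are additive and monotone. They commute
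with every additive map with which the two given maps commute. This yields the closure
properties. If $i\neq0$ and $g>0$, then $\rho_i(g)\geq\rho_i(1)=\lambda_1(i)\geq1$, by
\eqref{grow}. So $\rho_i$ is injective. The last claim is also an instance of~\eqref{grow}.
\end{proof}

For a number $v$ and a scalar $j$, we define:
\begin{itemize}
\item $\mu_{v,j}:=\lambda_v+\rho_j$;
\item $g\equiv_{v,j}h$ iff $g-h=\mu_{v,j}(q)$ for some $q\in G$.
\end{itemize}
For fixed $v$, the maps $\mu_{v,j}$ commute with each other and with $\rho_d$, for every scalar $d$.
So $\equiv_{v,j}$ is a congruence of the group $G$ that is preserved by $\rho_d$ and by
$\mu_{v,k}$, for all scalars $d$ and $k$.

\begin{lem}[\palin]\label{unique}
If $r,r'<v$ are numbers and $r\equiv_{v,j}r'$, then $r=r'$.
\end{lem}

\begin{proof}
By symmetry we may assume that $r-r'=\mu_{v,j}(q)$ with $q\geq0$. If $q>0$, then
$r\geq r-r'\geq\lambda_v(q)\geq v$, which is false. So $q=0$.
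\end{proof}

\subsection{Lengths}
We define:
\begin{itemize}
\item $l$ is an \emph{index} if $l$ is a scalar, every number $j<l$ is a scalar, and for
every number $j<l$ there is a scalar $d$ with $j+d=l$.
\item ${\sf sep}(k)$ holds if, for every index $l\geq k$, there is a scalar $D\neq0$ with
the following property. For all $v\in M$ and $g\in G$ there is a $z\in G$ such that
\[ z\equiv_{v,j}0\ \text{ for all numbers $j<k$},\qquad z\equiv_{v,l}\rho_D(g). \]
\item A \emph{length} is an index $k$ with ${\sf sep}(k)$.
\end{itemize}
It is important that $D$ does not depend on $v$.

\begin{lem}[\palin]\label{length}
The number $0$ is a length. If $k$ is a length, then so is $k+1$.
\end{lem}

\begin{proof}
Clearly $0$ is an index, and $D:=1$, $z:=g$ witness ${\sf sep}(0)$.

Let $k$ be a length. If $j<k+1$, then $j=k$ or $j<k$. In the first case $j+1=k+1$. In the
second case $j+d=k$ for a scalar $d$, so $j+(d+1)=k+1$. Hence $k+1$ is an index.

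Now let $l\geq k+1$ be an index, and write $l=k+d$, where $d\neq0$ is a scalar. Let $D$
be given by ${\sf sep}(k)$ for $l$. We show that $D\cdot d$ witnesses ${\sf sep}(k+1)$ for
$l$. Given $v$ and $g$, take $z$ as in ${\sf sep}(k)$ and put $z':=-\mu_{v,k}(z)$.
Then $z'\equiv_{v,k}0$ by definition. For $j<k$ we have $z'\equiv_{v,j}0$, since
$\mu_{v,k}$ preserves $\equiv_{v,j}$. Finally, $\mu_{v,l}=\mu_{v,k}+\rho_d$, so
\[ z'=\rho_d(z)-\mu_{v,l}(z)\equiv_{v,l}\rho_d(z)\equiv_{v,l}\rho_d\rho_D(g)
   =\rho_{D\cdot d}(g).\qedhere \]
\end{proof}

\subsection{Sequences}
A \emph{code} is a tuple $s=(k,N,v,u)$, where $k$ is a length, $N\neq0$ is a scalar,
$v\in M$ and $u\in G$. So a code is given by five numbers. For $j<k$, a number $x$ is the
\emph{$j$-th entry} of $s$ if
\[ \rho_N(x)<v\quad\text{and}\quad u\equiv_{v,j}\rho_N(x). \]
By Lemmas~\ref{unique} and~\ref{scalar} there is at most one such $x$. We call it $s_j$.
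The code $s$ is a \emph{sequence of length $k$} if:
\begin{enumerate}[a.]
\item $s_j$ exists for all $j<k$;
\item for every $w\in M$ there is a $u'\in G$ with $u'\equiv_{w,j}\rho_N(s_j)$ for all $j<k$.
\end{enumerate}
For example, $(0,1,0,0)$ is a sequence of length $0$.

\begin{theorem}[\palin]\label{extend}
Let $s$ be a sequence of length $k$ and let $y$ be any number. There is a sequence $t$ of
length $k+1$ with $t_j=s_j$ for all $j<k$, and $t_k=y$.
\end{theorem}

\begin{proof}
Let $s=(k,N,v,u)$. Let $D$ be given by ${\sf sep}(k)$ for the index $l:=k$. Put
$N':=N\cdot D$, which is a non-zero scalar. We claim that, for every $w\in M$, there is a
$u''\in G$ such that
\begin{equation}\label{newton}
u''\equiv_{w,j}\rho_{N'}(s_j)\ \text{ for all $j<k$},\qquad u''\equiv_{w,k}\rho_{N'}(y).
\end{equation}
Take $u'$ as in (b). By the choice of $D$, there is a $z$ with $z\equiv_{w,j}0$ for all $j<k$
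and $z\equiv_{w,k}\rho_D(\rho_N(y)-u')$. Since $\rho_{N'}=\rho_D\rho_N$, the element
$u'':=\rho_D(u')+z$ satisfies \eqref{newton}.

Now put $v':=\rho_D(v)+\rho_{N'}(y)+1$. Then $\rho_{N'}(y)<v'$, and
$\rho_{N'}(s_j)\leq\rho_D(v)<v'$ for $j<k$. Choose $u''$ satisfying \eqref{newton} for
$w:=v'$. By Lemma~\ref{length}, $t:=(k+1,N',v',u'')$ is a code. It has the required
entries, so it satisfies (a). Condition (b) for $t$ is the claim.
\end{proof}

\subsection{Sequentiality}
It remains to turn codes into single numbers.

\begin{theorem}\label{pairseq}
An extension of \palin\ is sequential iff it has pairing.
\end{theorem}

\begin{proof}
Suppose that we have pairing. By iteration, every quintuple is represented by some number, and
each number represents at most one quintuple. Let $x\in z$ mean that $z$ represents a
sequence that has $x$ as an entry. A representative of $(0,1,0,0)$ is an empty set.
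Adjunction is given by Theorem~\ref{extend}. If $z$ does not represent a sequence, it is
empty, and we extend $(0,1,0,0)$ instead.

Conversely, {\sf AS} has Kuratowski pairs. Let $\pi(x,y,z)$ say that $z$ is some set of the
form $\{\{x\},\{x,y\}\}$. Then $x$ is the only object in all members of $z$, and $x,y$ are
the only objects in some member of $z$. So $z$ determines $x$ and $y$.
\end{proof}

Together with Lemma~\ref{pair}, this gives:

\begin{theorem}\label{seq}
The theory \pamon\ is sequential.
\end{theorem}

\begin{cor}\label{delete}
The theory \pamj\ without \pa6, and the theory \pam\ without \pa5 and \pa6, both extend
\pamon. So both are sequential.
\end{cor}

\begin{proof}
We have to derive \pas{13}. In the first theory it follows from \pa5 and \pa{13}.
In the second theory, we have Lemma~\ref{basic} and, by cancellation, $x\cdot0=0$.
Suppose that some number is below $0$. By \pa{15} there is then a $t$ with $t+1=0$. It follows that
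$x\cdot t+x=0$ for all $x$. By \pa{13} we get $0=0\cdot t\leq1\cdot t$, and so
$1\leq1\cdot t+1=0$, against \pa{10}. Hence all numbers are $\geq0$. If $y\leq x$, write
$x=y+e$. Then $z\cdot y\leq z\cdot y+z\cdot e=z\cdot x$.
\end{proof}

\section{From Sets to Container Strings}\label{strings}
In this section we work in \pamon. We use only adjunctive sets and the pairing function.
Tuples are treated as numbers via iterated pairing, so we also have sets of tuples.

\subsection{Shortening a Monoid}
A \emph{lettered monoid} is a definable monoid $H$ of $n$-tuples, with componentwise identity
and with unit $\oslash$, together with a definable map $x\mapsto[x]$ from $M$ to $H$, such that, for
$\alpha,\beta\in H$:
\begin{enumerate}[L1.]
\item $\alpha[x]\neq\oslash$;
\item if $\alpha[x]=\beta[y]$, then $\alpha=\beta$ and $x=y$.
\end{enumerate}
We call the elements $[x]$ \emph{letters}.

\begin{theorem}[\pamon]\label{shorten}
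Every lettered monoid $H$ has a definable submonoid that contains all letters and
satisfies \tcu1--7. With iterated pairing as the Frege function, it satisfies \futc2.
\end{theorem}

\begin{proof}
\emph{Step 1: the Stack Principle.} A set $Y$ is a \emph{history} if every element of
$Y\cap H$ is $\oslash$ or of the form $\beta[x]$ with $\beta\in Y\cap H$. Let $U$ be the
class of the elements of $H$ that belong to some history. By adjunction, $\oslash\in U$, and
$\beta\in U$ implies $\beta[x]\in U$. Conversely, if $\beta\in H$ and $\beta[x]\in U$, then
$\beta\in U$, by L1 and L2. Put
\[ H_1:=\{\beta\in H\mid\alpha\beta\in U\text{ for all }\alpha\in U\}. \]
This is a submonoid of $H$ that contains the letters, and $H_1\subseteq U$. Let
$\beta\in H_1$ with $\beta\neq\oslash$. Then $\beta=\beta'[x]$ with $\beta'\in H$. For
$\alpha\in U$ we have $\alpha\beta'[x]\in U$, and so $\alpha\beta'\in U$. Hence
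$\beta'\in H_1$, and $H_1$ satisfies \tcu7.

From now on, Greek letters range over $H_1$. If $\alpha\beta=\oslash$, then $\beta=\oslash$
by \tcu7 and L1, and hence $\alpha=\oslash$. This is \tcu2. Taking
$\alpha=\beta=\oslash$ in L1 and L2, we get $[x]\neq\oslash$ and \tcu6. Suppose that
$\alpha\beta=[x]$ and $\beta\neq\oslash$, say $\beta=\beta'[y]$. By L2,
$\alpha\beta'=\oslash$, so $\alpha=\oslash$. Thus we also have \tcu5.

\smallskip
\emph{Step 2: good strings.} Call $\delta$ \emph{good} if the Editors Principle holds in
$H_1$ for all equations $\alpha\beta=\gamma\delta$ with this $\delta$. The unit is good:
take $\eta:=\beta$. Letters are good as well. Indeed, let $\alpha\beta=\gamma[x]$. If
$\beta=\oslash$, take $\eta:=[x]$. Otherwise $\beta=\beta'[y]$. By L2, $y=x$ and
$\alpha\beta'=\gamma$, and we take $\eta:=\beta'$.

Next, we show that a product of good elements $\delta,\delta'$ is good. Let
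$\alpha\beta=\gamma\delta\delta'$. Since $\delta'$ is good, there is an $\eta$ for which one
of the following holds.
\begin{itemize}
\item $\alpha=\gamma\delta\eta$ and $\eta\beta=\delta'$. Then $\delta\eta$ is the required witness.
\item $\alpha\eta=\gamma\delta$ and $\beta=\eta\delta'$. Since $\delta$ is good, there is a
$\zeta$ such that either $\alpha\zeta=\gamma$ and $\eta=\zeta\delta$, or $\alpha=\gamma\zeta$
and $\zeta\eta=\delta$. In the first case $\beta=\zeta\delta\delta'$, and in the second case
$\zeta\beta=\delta\delta'$. So $\zeta$ is the required witness.
\end{itemize}

\emph{Step 3: the submonoid.} Call $\gamma$ a \emph{factor} of $\alpha$ if
$\alpha=\beta\gamma\delta$ for some $\beta,\delta$. Let $S$ be the class of the
$\alpha\in H_1$ all of whose factors are good. It is closed under factors. By \tcu2 and
\tcu5, it contains $\oslash$ and the letters.

Let $\alpha,\alpha'\in S$ and $(\beta\gamma)\delta=\alpha\alpha'$. We show that $\gamma$ is
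good. Since $\alpha'$ is good, there is an $\eta$ such that either $\beta\gamma\eta=\alpha$,
or $\beta\gamma=\alpha\eta$ and $\eta\delta=\alpha'$. In the first case $\gamma$ is a factor
of $\alpha$. In the second case $\eta$ is a factor of $\alpha'$, hence good. So there is a
$\zeta$ such that either $\beta\zeta=\alpha$ and $\gamma=\zeta\eta$, or $\beta=\alpha\zeta$ and
$\zeta\gamma=\eta$. Accordingly, $\gamma$ is a product of two good elements or a factor of
$\alpha'$. In all cases $\gamma$ is good. Thus $S$ is a submonoid.

The axioms \tcu1--3, \tcu5 and \tcu6 are universal, so they pass from $H_1$ to $S$. Since
the elements of $S$ are good, \tcu4 and \tcu7 hold for them with witnesses in $H_1$. These
witnesses are factors of the given strings, so they are in $S$.
\end{proof}

\subsection{Interpretation of \futc2\ in \pamon}
Matrix multiplication need not be associative in \pamon. So we use lists to obtain a
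lettered monoid.

\begin{theorem}\label{main}
The theory \pamon\ directly interprets \futc2.
\end{theorem}

\begin{proof}
Put $\alpha\snoc x:=\tupel{\alpha,x}+1$, for arbitrary numbers $\alpha$ and $x$. This
function is injective and never takes the value $0$. A set $Y$ is an
\emph{$\alpha$-computation} if every pair in $Y$ is $\tupel{0,\alpha}$ or of the form
$\tupel{\beta\snoc x,\gamma\snoc x}$ with $\tupel{\beta,\gamma}\in Y$. Let
$C(\alpha,\beta,\gamma)$ say that $\tupel{\beta,\gamma}$ belongs to some
$\alpha$-computation. Using adjunction for the directions from right to left, we find:
\begin{align*}
C(\alpha,0,\gamma)&\leftrightarrow\gamma=\alpha,\\
C(\alpha,\beta\snoc x,\gamma)&\leftrightarrow
   \exists\gamma'\,(C(\alpha,\beta,\gamma')\wedge\gamma=\gamma'\snoc x).
\end{align*}
Let $H_0$ be the class of the $\beta$ such that $C(0,\beta,\beta)$ and such that, for every
$\alpha$, there is exactly one $\gamma$ with $C(\alpha,\beta,\gamma)$. We write
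$\alpha\star\beta$ for this $\gamma$. Then $H_0$ contains $0$ and is closed under
$\beta\mapsto\beta\snoc x$. For all $\alpha$ and all $\beta\in H_0$ we have
\[ \alpha\star0=\alpha,\qquad0\star\beta=\beta,\qquad
   \alpha\star(\beta\snoc x)=(\alpha\star\beta)\snoc x. \]
Let $H$ be the class of the $\gamma\in H_0$ such that, for all $\alpha$ and all $\beta\in H_0$,
\[ \beta\star\gamma\in H_0\quad\text{and}\quad
   (\alpha\star\beta)\star\gamma=\alpha\star(\beta\star\gamma). \]
By the recursion equations, $H$ contains $0$ and is closed under
$\gamma\mapsto\gamma\snoc x$. Let $\gamma,\gamma'\in H$ and $\beta\in H_0$. Then
$\gamma\star\gamma'\in H_0$ and
$\beta\star(\gamma\star\gamma')=(\beta\star\gamma)\star\gamma'\in H_0$. Moreover,
\begin{align*}
(\alpha\star\beta)\star(\gamma\star\gamma')
 &=((\alpha\star\beta)\star\gamma)\star\gamma'=(\alpha\star(\beta\star\gamma))\star\gamma'\\
 &=\alpha\star((\beta\star\gamma)\star\gamma')=\alpha\star(\beta\star(\gamma\star\gamma')).
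\end{align*}
So $\gamma\star\gamma'\in H$, and $H$ is a monoid with unit $0$. Put $[x]:=0\snoc x$. Since
$\alpha\star[x]=\alpha\snoc x$, we have L1 and L2. Now apply Theorem~\ref{shorten}.
\end{proof}

\section{Markov Coding}\label{markovsec}
In this section we work in \pasr. We do not use Section~\ref{interpol}.

We write $cp$ for $\lambda_c(p)$, also when $p\in G$. The two extra axioms say that
$\lambda_{cn}=\lambda_c\lambda_n$ and $\lambda_{c+a}=\lambda_c+\lambda_a$. The second
gives $0x=0$. The first gives $\lambda_1\lambda_1=\lambda_1$. Since $\lambda_1$ is injective
by \eqref{grow}, we get $1x=x$. So the $2\times2$ matrices over $M$ form a monoid. As in
\cite{viss:cont}, we put
\[ \oslash:=\sspl1001,\qquad{\tt A}^x:=\sspl1x01,\qquad{\tt B}:=\sspl1011,\qquad
   [x]:={\tt B}{\tt A}^x=\sspl1x1{x+1}. \]
For each row $(c,d)$ we have
\begin{equation}\label{row}
(c,d)\,[x]=(s,\,sx+d),\quad\text{where }s=c+d.
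\end{equation}

\subsection{Heuristics}
Visser reads off the components of a matrix by factoring it. His proof of the Editors
Principle multiplies differences of entries. In a model of \pamj, a product of two positive
differences can be negative, as an example of \jer\ shows \cite[Appendix~D]{viss:cont}. We
shall only multiply differences by numbers.

Consider $[2][0][3]$. The bottom rows of its successive initial products are $(0,1)$, $(1,3)$,
$(4,3)$ and $(7,24)$, with sums $1$, $4$, $7$ and $31$. The quotients $4/1$, $7/4$ and $31/7$,
rounded up, are $4$, $2$ and $5$. Subtracting $2$, we recover $2$, $0$ and $3$. So it is enough
to define the set of these sums from the last row alone. Together with $0$, they are the
values of $31p-24q$ at the irreducible lattice points of the cone given by $p,q\geq0$ and
$31p\geq24q$. This description is first-order.

\subsection{Remainders}
For non-zero numbers $c$ and $a$, we define:
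\begin{itemize}
\item $f_{c,a}(p,q):=cp-aq$, for $p,q\in G$. We call this the \emph{value} of $(p,q)$.
\item $K(c,a):=\{(p,q)\in G^2\mid p\geq0,\ q\geq0,\ f_{c,a}(p,q)\geq0\}$.
\item An element of $K(c,a)$ is \emph{irreducible} if it is non-zero and is not a sum of two
non-zero elements of $K(c,a)$.
\item $\Rem(c,a)\subseteq G$ is the class of the values of the irreducible elements.
\end{itemize}

\begin{lem}[\pasr]\label{top}
The element $e:=(1,0)$ is irreducible in $K(c,a)$ and has value $c$. Every other irreducible
element has a value less than $c$.
\end{lem}

\begin{proof}
If $(0,q)\in K(c,a)$, then $aq\leq0$, so $q=0$ by \eqref{grow}. Thus every non-zero element
has first coordinate at least $1$, and $e$ is irreducible. Suppose that $w\neq e$ is an element of
$K(c,a)$ with value at least $c$. Then $w\neq0$, and $w-e$ is a non-zero element of $K(c,a)$. So
$w$ is not irreducible.
\end{proof}

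\begin{lem}[\pasr]\label{steps}
Let $c$ and $a$ be non-zero numbers and let $n$ be any number.
\begin{enumerate}[i.]
\item $\Rem(c,cn+a)=\Rem(c,a)$.
\item $\Rem(c+a,a)=\Rem(c,a)\cup\{c+a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $f$ for $f_{c,a}$ and $K$ for $K(c,a)$.

(i) The map $T(p,q):=(p+nq,q)$ is an automorphism of the group $G^2$, and
\[ f_{c,cn+a}(T(p,q))=cp+c(nq)-(cn)q-aq=f(p,q). \]
So $T$ maps $K$ into $K(c,cn+a)$. Conversely, suppose that $T(p,q)\in K(c,cn+a)$. Then
$q\geq0$ and $cp\geq aq\geq0$. If $p$ were negative, we would have $cp\leq-c<0$. So
$(p,q)\in K$. Hence $T$ is an isomorphism between the two additive monoids, and it preserves values.

(ii) Let $f':=f_{c+a,a}$ and $K':=K(c+a,a)$. The automorphism $T(p,q):=(p,p+q)$ satisfies
$f'(T(p,q))=f(p,q)$. Put
\[ L:=\{w\in K\mid f(w)<c+a\},\qquad L':=\{w\in K'\mid f'(w)<c+a\}. \]
Clearly $T$ maps $L$ into $L'$. Let $(p,q)\in L'$. If $p>q$, then
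$f'(p,q)=cp+a(p-q)\geq c+a$, by \eqref{grow}, which is false. So $p\leq q$, and
$T^{-1}(p,q)=(p,q-p)$ is in $L$. Thus $T$ maps $L$ onto $L'$.

Values are additive and non-negative. So, if an element of $L$ is a sum of two elements of $K$,
both summands are in $L$. The same holds for $L'$ and $K'$. Hence $T$ matches the irreducible
elements of $K$ that lie in $L$ with the irreducible elements of $K'$ that lie in $L'$. By
Lemma~\ref{top}, all irreducible elements of $K$ lie in $L$, and the only irreducible element of
$K'$ outside $L'$ is $e$, with value $c+a$.
\end{proof}

\subsection{From Matrices to Sets}
Let $\mathsf H$ be the class of all matrices $\alpha=\sspl abcd$ over $M$ with $d\neq0$. It
contains $\oslash$ and all $[x]$. It is closed under multiplication, since $dd'\geq d$ when
$d'\neq0$. For $\alpha\in\mathsf H$, we define:
\begin{itemize}
\item $\Rem(\alpha):=\Rem(c+d,d)$.
\item $x\mem\alpha$ iff there are numbers $r<r'$ that are consecutive elements of
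$\Rem(\alpha)$ and satisfy $r(x+1)<r'\leq r(x+2)$.
\end{itemize}

\begin{theorem}[\pasr]\label{markov}
There is no $x$ with $x\mem\oslash$. For all $\alpha\in\mathsf H$ and all numbers $x,y$,
\[ x\mem\alpha[y]\;\leftrightarrow\;(x\mem\alpha\vee x=y). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{top}, $\Rem(\oslash)=\Rem(1,1)\subseteq\{0,1\}$. So $x\mem\oslash$ would
require $r=0$ and $0<r'\leq0$.

Let $(c,d)$ be the bottom row of $\alpha$. Put $s:=c+d$ and $t:=s(y+1)+d$. By \eqref{row} and
Lemma~\ref{steps},
\begin{align*}
\Rem(\alpha[y])&=\Rem(s+(sy+d),\,sy+d)\\
 &=\Rem(s,sy+d)\cup\{t\}=\Rem(\alpha)\cup\{t\}.
\end{align*}
The largest element of $\Rem(\alpha)$ is $s$, and $s<t$. So the consecutive pairs of
$\Rem(\alpha[y])$ are those of $\Rem(\alpha)$ together with $s,t$. It remains to see that
$s(x+1)<t\leq s(x+2)$ holds exactly for $x=y$. It holds for $x=y$, since $0<d\leq s$. If
$x<y$, then $s(x+2)\leq s(y+1)<t$. If $x>y$, then $s(x+1)\geq s(y+2)\geq t$.
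\end{proof}

Let $x\in z$ mean that $z$ is the iterated pair of the entries of some $\alpha\in\mathsf H$ with
$x\mem\alpha$. By Theorem~\ref{markov} and Lemma~\ref{pair}, this relation satisfies {\sf AS}. So
Markov coding proves the sequentiality of \pasr, and hence of \pamj. The empty set is the unit
matrix, adjunction is multiplication by $[y]$, and no shortening is involved.

\subsection{Interpretation of \futc2\ in \pasr}
A \emph{Markov translation} is a translation of the following form. The objects are all the numbers. The
strings are the matrices over $M$ that satisfy some formula, the \emph{domain formula}, with
entrywise identity. We take $\oslash$ and $[x]$ as above, matrix multiplication as concatenation,
and iterated pairing as the Frege function. Visser's translation $\theta$ is a Markov
translation with a quantifier-free domain formula.

\begin{theorem}\label{markovstrings}
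Some Markov translation is an interpretation of \futc2\ in \pasr.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{shorten}, using the sets just constructed. We have to check that $\mathsf H$
is lettered. By \eqref{row}, the lower left entry of $\alpha[x]$ is non-zero, which gives L1.
Suppose that $\alpha[x]=\beta[y]$. The bottom row of this matrix is $(s,sx+d)=(s,sy+d')$, where
$0<d\leq s$ and $0<d'\leq s$. If $x<y$, then $sx+d\leq s(x+1)\leq sy<sy+d'$, which is false.
By symmetry, $x=y$. By \eqref{row} and cancellation, $x$ and a row of $\alpha[x]$ determine the
corresponding row of $\alpha$. So $\alpha=\beta$.
\end{proof}

There is no conflict with the equivalence of the Stack Principle and Euclidean Division in
\cite{viss:cont}. That result concerns the particular domain of $\theta$.

\subsection{The Domain Needs Quantifiers}
We now show that, without subtraction, the domain of $\theta$ has to be changed.

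\begin{theorem}\label{noqf}
No Markov translation with a universal domain formula is an interpretation of \futc1\ in \pamj.
In particular, no quantifier-free domain formula works.
\end{theorem}

\begin{proof}
Suppose that the universal formula $\phi$ works. Let $\mathbb N^\ast$ be a proper elementary
extension of $\mathbb N$, let $\X\in\mathbb N^\ast$ be non-standard, and put $Z:=\X^2-\X+1$. The
substructure generated by $\X$ is the polynomial semiring $\mathbb N[\X]$. It is a model of the
universal theory \pamj, and it does not contain $Z$. Consider the matrices
\begin{align*}
\alpha&:=[\X]=\sspl1{\X}1{\X+1}, &
\beta&:=[Z][\X][0]=\sspl{\X^3+\X^2+3}{\X^3+\X+1}{\X^3+\X^2+\X+5}{\X^3+2\X+2},\\
\gamma&:=[\X][Z]=\sspl{\X+1}{\X^3+\X+1}{\X+2}{\X^3+\X^2+3}, &
\delta&:=[\X][0]=\sspl{\X+1}{\X}{\X+2}{\X+1}.
\end{align*}
In $\mathbb N^\ast$ they are products of letters, so they satisfy $\phi$ there. Their entries lie in
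$\mathbb N[\X]$ and $\phi$ is universal, so they satisfy $\phi$ in $\mathbb N[\X]$ as well. We have
$\alpha\beta=\gamma\delta$. By the Editors Principle, there is a matrix $\eta$ over $\mathbb N[\X]$ with
$\alpha\eta=\gamma$ or $\alpha=\gamma\eta$. Computing in ${\sf SL}_2(\mathbb Z[\X])$, we find that
$\eta=[Z]$ or $\eta=[Z]^{-1}$. But $[Z]$ has the entry $Z$, and $[Z]^{-1}$ has the entry $-1$.
\end{proof}

\section{Models}
In this section we show that our theories really are weaker than \pamj, and that the remaining
multiplicative axioms of \pamj\ cannot be deleted.

\subsection{Failures of the Ring Laws}
We order $\mathbb Z[\X]$ by the sign of the leading coefficient. Its non-negative part $P$
satisfies \add\ and \pa{15}.
\begin{itemize}
\item Write $g=g_0+g_+$, where $g_0$ is the constant term, and put $f\circ g:=fg_0+f^2g_+$. This is
additive in $g$, and $f\circ1=f$. Let $g\in P$. If $g_+=0$, then $g_0\geq0$. Otherwise $g_+$ is
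positive and non-constant. In both cases, $f\circ g\geq0$ for $f\geq0$, and
\[ f'\circ g-f\circ g=(f'-f)(g_0+(f'+f)g_+)\geq0\quad\text{for }0\leq f<f'. \]
So $P$ with $\circ$ is a model of \pamon. Here $2\circ\X=4\X$, while
$\X\circ2=1\circ\X+1\circ\X=2\X$. Also $(\X\circ\X)\circ\X=\X^7$, while
$\X\circ(\X\circ\X)=\X^5$. So \pa5, \pa6 and \pas7 all fail.
\item Put $\X^a\circ\X^b:=\X^{a+b+a^2b^2}$ and extend bilinearly. The exponent increases strictly in
$a$ and in $b$, so leading coefficients multiply. Thus $P$ with this product satisfies all axioms of \pam\
except \pa6. We have $(\X\circ\X)\circ\X^2=\X^{41}$ and $\X\circ(\X\circ\X^2)=\X^{57}$.
\item Order the free ring $\mathbb Z\langle\X,{\sf Y}\rangle$ by the sign of the coefficient of the
largest monomial, comparing monomials first by length and then lexicographically. Its non-negative
part is a non-commutative model of \pasr.
\end{itemize}

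\subsection{Reverse Mathematics of the Multiplicative Axioms}
The following argument uses automorphisms, like \jer's proof in \cite{jera} that Robinson's
Arithmetic has no pairing.

\begin{theorem}\label{sharp}
Let $\Gamma$ be a subset of $\{\pa4,\pa5,\pa6,\pa7,\pa{13}\}$. Then $\add+\Gamma$ is sequential
iff $\Gamma$ contains \pa4, \pa5, \pa7 and \pa{13}.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{delete}. For the other, let $V:=\mathbb Q^2$, ordered
lexicographically with the first coordinate dominant. We give $\mathbb Z\times V$ and
$\mathbb N\times V$ componentwise addition, with $0:=(0,0)$ and $1:=(1,0)$. We put
$(m,v)\leq(n,w)$ iff $v<w$, or $v=w$ and $m\leq n$. Both structures satisfy \add. Each line of
the following table defines a model of all axioms of \pamj\ except the one named.
\[
\begin{array}{c|c|l}
\text{omitted} & \text{domain} & (m,v)\cdot(n,w)\\ \hline
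\pa4 & \mathbb Z\times V & (0,0)\\
\pa5 & \mathbb N\times V & (mn,\,nv)\\
\pa7 & \mathbb Z\times V & (m+n-1,\,v+w)\\
\pa{13} & \mathbb Z\times V & (mn,\,nv+mw)
\end{array}
\]
Every order-preserving linear automorphism $\sigma$ of $V$ induces an automorphism
$(n,v)\mapsto(n,\sigma v)$ of each of these models.

Suppose that a parameter-free relation satisfies {\sf AS} in one of them. Let $e_1,e_2$ be the standard
basis of $V$. Some $z=(n,(a,b))$ has exactly the members $(0,e_1)$ and $(0,e_2)$. If $a=0$, put
$\sigma(p,q):=(2p,q)$. Otherwise, put $\sigma(p,q):=(p,\,2q-pb/a)$. In both cases $\sigma$ preserves
the order and fixes $(a,b)$. The induced automorphism fixes $z$, so it must permute the members of $z$.
But $\sigma$ doubles $e_1$ in the first case and $e_2$ in the second.
\end{proof}

\begin{rem}
The first three models also show that \pamon\ ceases to be sequential if we delete \pa4, \pas{13} or
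\pa7, respectively. So the one thing that sequentiality needs from commutativity is monotonicity in the
right argument.
\end{rem}

\section{Coda}
We gave two codings. Interpolation has the wider scope, since it needs none of commutativity,
associativity and right distributivity of multiplication. Markov coding uses the semiring laws, and in
return it gives adjunction by a fixed polynomial operation, without shortening. Both lead to container
strings with the Stack Principle. We end with three questions that we have not settled.

\begin{ques}
Does \palin\ have pairing? By Theorem~\ref{pairseq}, this asks whether \pa{13} can be deleted from
\pamon\ without losing sequentiality.
\end{ques}

\begin{ques}
Can commutativity of addition be given up too, if \pa{12} is assumed on both sides? Our argument uses it to see that
a sum of endomorphisms is an endomorphism.
\end{ques}

\begin{ques}
Does \pamj\ prove that $x\mem\alpha\beta$ iff $x\mem\alpha$ or $x\mem\beta$, for all $\alpha,\beta$ in the
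domain of Visser's translation $\theta$? This would give unions without shortening.
\end{ques}

\end{document}
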